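\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\der}{\mathrm d}
\newcommand{\id}{\operatorname{id}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ghd}{d_{GH}^{F}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\II}{\mathrm{II}}

\title[Non-simple manifolds and unknown sources]{Optimal reconstruction of non-simple Riemannian manifolds from unknown interior sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

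\begin{document}

\begin{abstract}
Point sources go off at unknown places and times in a compact Riemannian manifold, and the first arrivals of their waves are recorded at the boundary as one unlabeled set. De Hoop, Ilmavirta, Lassas, and Saksala showed that on a simple manifold with a curvature restriction, $\eps$-dense sources give a reconstruction with a certified error of order $\sqrt\eps$. We remove simplicity and reach the optimal rate. If the boundary is connected, and either it is convex or the origin times are generic, the data determine the metric up to an error $O(\eps^k)$ for every $k$. They also determine a finite approximation with a certified error of order $\eps$. Dense sources determine the manifold exactly if the boundary is connected and convex, or if no two sources are simultaneous. Some such assumption is needed: we construct two non-isometric surfaces with connected boundary, dense sources, and identical data.
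\end{abstract}

\maketitle

\section{Introduction}

A seismic network records arrivals from many small events. It does not know where or when the events took place, or which arrivals came from the same one. De Hoop, Ilmavirta, Lassas, and Saksala~\cite{dHILS} turned this into a geometric problem: recover a Riemannian manifold from the union of the graphs of the arrival time functions on its boundary.

They solved the problem for simple manifolds whose diameter $D$ and upper curvature bound $K>0$ satisfy $D\sqrt K<\pi$. Spatially dense sources determine such a manifold \cite[Theorem 1]{dHILS}. Finitely many $\eps$-dense sources determine a finite approximation, together with an error bound of order $\sqrt\eps$ that is read from the data \cite[Theorems 9 and 10]{dHILS}. (We use the numbering of the arXiv version.) Simplicity enters twice. It makes the graphs smooth, so that they can be told apart, and it places any two sources on a shortest path to the boundary, so that their distance can be measured.

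Here we allow conjugate points, trapped geodesics, and any topology. Dense sources still determine the manifold if the boundary is connected and convex, and they determine an arbitrary manifold if no two of them are simultaneous (Theorem~\ref{thm:unique}). With neither assumption uniqueness is false (Theorem~\ref{thm:counter}). In the convex case data on an arbitrarily small part of the boundary suffice (Theorem~\ref{thm:partial}).

Our main result concerns $\eps$-dense sources. Two manifolds with the same data are closer to each other than any power of $\eps$ (Theorem~\ref{thm:main}). This gives finite approximations whose certified error is linear in $\eps$ (Corollary~\ref{cor:finite}), and no better order is possible. The constants in these results come from compactness. On simple manifolds we also prove the linear bound with an explicit test and explicit constants, and without the condition $D\sqrt K<\pi$ (Theorem~\ref{thm:simple}).

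Section~\ref{sec:def} contains the statements and Section~\ref{sec:disc} compares them with earlier work. Section~\ref{sec:plan} outlines the proofs, which fill the rest of the paper.

\section{Definitions and theorems}\label{sec:def}

\subsection{Arrival time data}

Fix $n\ge2$ and a closed Riemannian manifold $F$ of dimension $n-1$. By a \emph{manifold} we mean a smooth, compact, connected Riemannian $n$-manifold $(M,g)$ whose boundary is isometrically identified with $F$. Its length metric is $d$, and $r_p=d(p,\cdot)|_F$. We call $M$ \emph{convex} if the second fundamental form $\II$ of the boundary is positive semidefinite.

A \emph{source set} is a set $S\subset\inte M\times\R$ with finitely many points in each bounded time interval. A source $s=(p,\tau)$ has position $p=\pi(s)$, origin time $\tau$, and arrival time function $a_s=\tau+r_p$. The data are
\[
Q(S)=\{(x,a_s(x));\ x\in F,\ s\in S\}\subset F\times\R,
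\]
a set without labels or multiplicities. A set $P\subset M$ is \emph{$\eps$-dense} if $d(z,P)\le\eps$ for all $z\in M$, and the least such $\eps$ is its \emph{covering radius}. Subscripts $1$ and $2$ refer to two manifolds.

\subsection{Precise determination}

\begin{theorem}\label{thm:unique}
Let $Q(S_1)=Q(S_2)$ and let $\pi(S_1)$ be dense in $M_1$. Assume one of the following:
\begin{enumerate}
\item[(a)] $F$ is connected and both manifolds are convex;
\item[(b)] within each of $S_1$ and $S_2$ the origin times are distinct.
\end{enumerate}
Then there is a Riemannian isometry $\Phi\colon M_1\to M_2$ with $\Phi|_F=\id$ and $(\Phi\times\id)(S_1)=S_2$.
\end{theorem}

Case (b) places no restriction on the geometry or the boundary. It cannot be extended to all source sets.

\begin{theorem}\label{thm:counter}
There are non-isometric surfaces $M_1$ and $M_2$ with the same connected boundary, and source sets with $\pi(S_i)$ dense in $M_i$, such that $Q(S_1)=Q(S_2)$.
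\end{theorem}

\begin{theorem}\label{thm:partial}
Let $M_1$ and $M_2$ be convex, let $\pi(S_i)$ be dense in $M_i$ for $i=1,2$, and let $\Gamma\subset F$ be nonempty, open, and connected. If $Q(S_1)$ and $Q(S_2)$ agree in $\Gamma\times\R$, then there is a distance-preserving bijection $\Phi\colon M_1\to M_2$, smooth in the interior, with $\Phi|_\Gamma=\id$ and $(\Phi\times\id)(S_1)=S_2$.
\end{theorem}

\subsection{Approximate determination}

In this subsection $F$ is connected. We need a priori bounds on the geometry and a notion of generic origin times.

\begin{definition}
A \emph{bounded class} $\cM$ is specified by finitely many manifolds $(M,g_0)$ and numbers $\Lambda_0,\Lambda_1,\dots>0$. It consists of the manifolds $(M,g)$ with $g\ge\Lambda_0^{-1}g_0$ and $\|g\|_{C^l(M,g_0)}\le\Lambda_l$ for all $l$.
\end{definition}

Every manifold belongs to a bounded class, and each class is compact in the $C^\infty$ topology. We let $D$ be a bound for the diameters in $\cM$.

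\begin{definition}
Fix a smooth curve $\sigma\colon\R\to F$ with dense image. A source set is \emph{non-resonant} if for any two of its sources $s\ne s'$ the functions $a_s\circ\sigma$ and $a_{s'}\circ\sigma$ are differentiable, with different derivatives, wherever they are equal.
\end{definition}

\begin{proposition}\label{prop:generic}
On any manifold and for any two positions, the condition of non-resonance holds for almost every difference of the origin times.
\end{proposition}

In particular, the Poisson sources of \cite[Proposition 12]{dHILS} are almost surely non-resonant and have distinct origin times.

For an interval $I=(t_0,t_1)$, bounded or not, put $I^+=(t_0-D,t_1+2D)$. Let $P(S,I)$ be the set of positions of the sources with origin time in $I$.

\begin{theorem}\label{thm:main}
Let $F$ be connected, let $\cM$ be a bounded class, and let $k\in\N$. There are $C,\eps_0>0$ with the following property. Let $M_1,M_2\in\cM$, and assume that either
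\begin{enumerate}
\item[(a)] both manifolds are convex, or
\item[(b)] both source sets are non-resonant.
\end{enumerate}
Suppose that $Q(S_1)$ and $Q(S_2)$ agree in $F\times I^+$ and that $P(S_1,I)$ is $\eps$-dense with $\eps\le\eps_0$. Then there is a diffeomorphism $\Phi\colon M_1\to M_2$ with $\Phi|_F=\id$ and
\[
\|\Phi^*g_2-g_1\|_{C^k(M_1,g_1)}\le C\eps^k .
\]
If the spacetimes are identified by $\Phi\times\id$, then each source of either set with origin time in $I$ is within distance $C\eps^k$ of a source of the other set.
\end{theorem}

Density is assumed for only one of the two source sets. This is what makes it possible to certify a reconstruction from the data.

To compare finite spaces with $M$ we use the labeled Gromov--Hausdorff distance of \cite{dHILS}. For compact metric spaces with maps $\alpha\colon F\to X$ and $\beta\colon F\to Y$ it is
\[
\ghd(X,\alpha;Y,\beta)=\inf\Big(d_H(X,Y)+\sup_{x\in F}d(\alpha(x),\beta(x))\Big),
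\]
the infimum being over isometric embeddings in a common space. It satisfies the triangle inequality \cite[Proposition 5]{dHILS}. The inclusion $F\to M$ is denoted by $\iota$.

Let $I$ be bounded, and let $M\in\cM$ be convex or $S$ be non-resonant. A \emph{model} is a pair $(M',S')$ with $M'\in\cM$ that satisfies the same alternative and has the same data in $F\times I^+$.

\begin{corollary}\label{cor:finite}
Given a model, let $\hat\eps$ be the covering radius of the finite set $P'=P(S',I)$ in $M'$, and let $\alpha(x)$ be a point of $P'$ nearest to $x\in F$. If $\hat\eps\le\eps_0$, then
\[
\ghd(P',\alpha;M,\iota)\le2\hat\eps+C\hat\eps^k,
\]
and $P(S,I^+)$ is $(\hat\eps+C\hat\eps^k)$-dense in $M$. The constants depend only on $\cM$ and $k$. The infimum of $\hat\eps$ over all models is determined by the data and $\cM$, and it is at most the covering radius $\eps$ of $P(S,I)$.
\end{corollary}

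With $k=2$, a model that nearly attains the infimum thus gives a finite approximation with certified error $(2+o(1))\eps$.

The order $\eps$ is optimal. If a space with $m$ points is at Gromov--Hausdorff distance less than $r$ from $M$, then $m$ balls of radius $2r$ cover $M$, so $r\ge cm^{-1/n}$. On the other hand, there are $\eps$-dense sets with $m\le C\eps^{-n}$ points.

\subsection{Explicit estimates on simple manifolds}

Let $M$ be simple, that is, strictly convex with all exponential maps diffeomorphisms on their domains. Choose $\Lambda\ge1$ such that $\II\le\Lambda$ and every distance function $\rho=d(p,\cdot)$ satisfies
\begin{equation}\label{eq:Lambda}
\abs{\nabla^2\rho}\le\Lambda/\rho,
\qquad
\nabla^2\rho\ge(\Lambda\rho)^{-1}-\Lambda\quad\text{on }(\nabla\rho)^\perp .
\end{equation}
In terms of the constants of \cite[Definition 6]{dHILS}, which exist for every simple manifold, one can take the largest of $1$, $\mathcal C_{\rm JF}$, $\mathcal C_{\rm SFF}$, $\mathcal C_{\rm H1}^{-1}$, $\mathcal C_{\rm H2}$, and $\mathcal C_{\rm H2}\mathcal C_{\rm diam}$.

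Let $S\neq\emptyset$ be finite and $P=\pi(S)$. By \cite[Theorem 2 and Proposition 3]{dHILS}, the data determine each $r_p$ up to a constant, as well as $d(p,q)$ and $r_p-r_q$, for $p,q\in P$. Let $\lambda(p)\ge0$ be the largest eigenvalue of the Hessian of $r_p$ at its minimum points. With $1/0=\inf\emptyset=\infty$, set
\begin{align*}
e(p,x)&=\Lambda/\lambda(p)+r_p(x)-\min r_p,\\
\delta(p,x)&=\inf\{d(p,q);\ q\in P\setminus\{p\},\ r_p(x)-r_q(x)\ge\tfrac12d(p,q)\},\\
\hat\eps&=\sup_{p\in P,\,x\in F}\min(e(p,x),\delta(p,x)).
\end{align*}
Thus $\hat\eps$ is small if, from any source, one can either take a short step towards $x$ or verify that $x$ is already near. Let $\alpha(x)\in P$ minimize $r_p(x)$. All these quantities are determined by the data and $\Lambda$.

\begin{theorem}\label{thm:simple}
The covering radius $\eps$ of $P$ satisfies $\eps\le4\Lambda\hat\eps$, and
\[
\ghd(P,\alpha;M,\iota)\le8\Lambda\hat\eps .
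\]
Conversely, if $\eps\le(12\Lambda^2)^{-1}$, then $\hat\eps\le6\Lambda^2\eps$.
\end{theorem}

\section{Discussion}\label{sec:disc}

\subsection{Related geometric inverse problems}

Most earlier work assumes that the arrivals have already been sorted by source. The functions $r_p$, $p\in M$, determine a compact manifold \cite{KKL}, with H\"older stability \cite{KaKuLa}. Lipschitz stability is known for simple manifolds \cite{ILS} and for spaces whose travel time map is a local isometry \cite{IKLSS}. Pavlechko and Saksala \cite{PS} proved uniqueness from the restrictions of the $r_p$ to an open part of a strictly convex boundary. Theorem~\ref{thm:partial} extends this to unknown origin times and mixed signals, when the metric of the measurement set is known. The recent reduction from wave data to travel times in \cite{ISTU} also observes each wave separately.

Unknown origin times lead to distance difference functions, introduced by Lassas and Saksala \cite{LS} and studied on manifolds with boundary in \cite{dHS,Iv1,Iv2}. Ivanov \cite{Iv2} proved that they determine the manifold with no condition on the boundary. Stability is known without a rate on closed manifolds \cite{Iv1} and with a Lipschitz rate on simple ones \cite{ILS}. Theorem~\ref{thm:counter} shows that Ivanov's theorem fails once the graphs are merged. The only earlier results on the merged data that we know of are those of \cite{dHILS}.

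Several of our tools are borrowed. Separating smooth graphs by their second derivatives is the method of \cite[Proposition 3]{dHILS}. Wavefront curvatures were used to recover the metric along a ray, and hence the universal cover, in \cite{dHHILU}. Yi \cite{Yi} matches rays of two simple manifolds through the monotonicity of the boundary Hessian, as we do in Section~\ref{sec:sep}. The recovery of the metric from an open set of directions in Proposition~\ref{prop:local} is a quantitative variant of \cite[Section 5]{Iv2}. Lemma~\ref{lma:zeros} is a standard sampling inequality \cite{NWW}, and Lemma~\ref{lma:sard} is a version of a known fact about cut loci \cite{He}. The counterexample uses the loss of information behind a concave wall, which is the mechanism of the horseshoe example in \cite{dHILS}.

\subsection{Discussion of technical assumptions}

\subsubsection{Connected boundary}
Take two copies of $S^{n-1}\times[0,1]$. Identify their boundaries by the identity at one end and by the antipodal map at the other. Antipodally symmetric source sets give the same data, but the identification does not extend to an isometry. So connectedness is needed in Theorems~\ref{thm:unique}(a) and~\ref{thm:main}(a).

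\subsubsection{Simultaneous sources}
Theorem~\ref{thm:counter} shows that the alternatives in Theorems~\ref{thm:unique} and~\ref{thm:main} cannot simply be dropped. The example is two-dimensional. We do not know whether there is one with connected boundary when $n\ge3$.

\subsubsection{Constants and noise}
Theorem~\ref{thm:main} uses bounds on all derivatives of the metric, and its constants are not explicit. Corollary~\ref{cor:finite} gives no algorithm for finding a model. Theorem~\ref{thm:simple} has neither drawback. As in \cite{dHILS}, the arrival times are exact, and we make no claim about noisy data.

\section{Plan of proofs}\label{sec:plan}

Without simplicity the graphs have corners and may overlap, and we do not always separate them. In Section~\ref{sec:sep} we show that a smooth piece of a graph produced by a direct wave can still be matched with a single source of the other manifold. The match is given by a smooth formula which makes sense whether or not a source is present.

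In Section~\ref{sec:local} we use that formula to define local maps from $M_1$ to $M_2$. Their failure to be isometries is controlled by smooth functions that vanish at the sources, so it is smaller than any power of $\eps$.

Section~\ref{sec:global} shows that the local maps fit together. For non-resonant sources this follows from separation of whole graphs, and for distinct origin times from the times themselves. In the convex case we show that the location of a corner determines how the graph continues beyond it. Sections~\ref{sec:simple} and~\ref{sec:counter}, on simple manifolds and the counterexample, are independent of these arguments.

\section{Separation of graphs}\label{sec:sep}

\subsection{Rays}

Shortest paths in $M$ are $C^1$ curves \cite{AA}, and they are geodesics where they are in the interior. Let $B\subset T^*F$ be the open unit ball bundle. For $b=(x,\xi)\in B$, let $\gamma_b$ be the unit speed geodesic entering $M$ at $x$ whose initial velocity has tangential part $-\xi^\sharp$. We call $w=(b,t)$, $t\ge0$, a \emph{ray} and identify it with $\gamma_b|_{[0,t]}$. Its endpoint is $E(w)=\gamma_b(t)$ and its terminal covector is $\eta(w)=\dot\gamma_b(t)^\flat$. The first variation formula reads
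\begin{equation}\label{eq:first}
\der t=\eta\,\der E+\xi\,\der x .
\end{equation}

Let $W$ be the set of rays with $\gamma_b((0,t])\subset\inte M$ and with no point conjugate to $x$. Let $W^\circ\subset W$ consist of the rays that are the unique shortest path between their ends. Let $N$ be the compact set of rays $(x,0,t)$ that realize the distance from their endpoint to $F$. Note that $E(N)=M$.

Near a ray in $W$ with $t>0$ the map $w\mapsto(E(w),x)$ is a diffeomorphism. So $t=f(p,x)$ for a smooth function $f\ge d$ with $\der f=(\eta,\xi)$. We call $f$ the \emph{branch} of the ray.

We use the following standard facts. The usual proofs apply, because a short geodesic transversal to $F$ is the only shortest path between its ends, even in an extension of $M$.
\begin{enumerate}
\item[(R1)] The sets $W$ and $W^\circ$ are open in $B\times[0,\infty)$ and contain $B\times\{0\}$. A compact subset of either stays in it under small perturbations of the metric.
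\item[(R2)] If $(b,t)$ is a shortest path and $\gamma_b((0,t))\subset\inte M$, then $(b,u)\in W^\circ$ for $u<t$.
\item[(R3)] If all shortest paths from $x$ to $p\in\inte M$ are rays in $W$, then there are finitely many, and near $(p,x)$ the distance is the minimum of their branches. This persists for nearby metrics.
\end{enumerate}

For $w\in W$ with $t>0$, let $h(w)$ be the Laplacian on $F$ of $f(E(w),\cdot)$ at $x$. Put $\kappa=\operatorname{arccot}h\in(0,\pi)$.

\begin{lemma}\label{lma:kappa}
The function $\kappa$ extends smoothly to $W$, with $\kappa(b,0)=0$ and $\partial_t\kappa>0$. It depends smoothly on the metric, and it tends to $\pi$ as $t$ increases to a first conjugate time. Moreover, $N\subset W^\circ$.
\end{lemma}

\begin{proof}
In a parallel normal frame along $\gamma_b$, let $X$ and $Y$ be the matrix Jacobi fields with $X(0)=Y'(0)=\id$ and $X'(0)=Y(0)=0$. The Hessian at $x$ of the length of the geodesic to $\gamma_b(t)$ is $H=Y^{-1}X$ on $\dot\gamma_b(0)^\perp$. The Wronskian identities give $H'=-Y^{-1}Y^{-T}$. The orthogonal projection $\Pi\colon T_xF\to\dot\gamma_b(0)^\perp$ is invertible, and $h$ differs from $\tr(\Pi^TH\Pi)$ by a second fundamental form term that does not depend on $t$. Hence
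\[
\partial_th=-\abs{Y^{-T}\Pi}^2<0 .
\]
Since $Y/t$ is smooth and equals $\id$ at $t=0$, the function $th$ is smooth and positive at $t=0$. Near a first conjugate time $\ell$ we have $\abs{Y^{-1}}\ge c/(\ell-t)$, so $h\to-\infty$. This proves the claims about $\kappa$.

Let $(x,0,t)\in N$. A shortest path between its ends is a shortest path to $F$, so it is normal to $F$ and unique. For $u<t$ the distance from $E(x,0,u)$ has its minimum over $F$ at $x$, so $h(x,0,u)\ge0$. Therefore $t$ is not a conjugate time.
\end{proof}

\begin{lemma}\label{lma:jet}
Let $q\in\inte M$ and $\ell=r_q(x)$. If $r_q$ is differentiable at $x$ and $b=(x,\der r_q(x))\in B$, then every shortest path from $x$ to $q$ follows $\gamma_b$ until it ends or returns to $F$. If in addition $r_q$ is smooth near $x$, then:
\begin{enumerate}
\item If $\gamma_b((0,\ell])\subset\inte M$, then $(b,\ell)\in W^\circ$ and $\Delta r_q(x)=h(b,\ell)$.
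\item If $\Delta r_q(x)=h(b,\theta)$ for some $(b,\theta)\in W$, then $\ell=\theta$ and $q=E(b,\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be a shortest path from $x$ to $q$ with initial velocity $v$, and let $y\in T_xF$ and $K>0$. Apply the triangle inequality to $q$, $c(Ku)$, and $\exp^F_x(uy)$, and let $u\to0$. This gives $\der r_q(y)\le\abs{Kv-y}-K$. As $K\to\infty$ we get $\der r_q(y)\le-\langle v,y\rangle$ for all $y$. So $v=\dot\gamma_b(0)$, and the first claim follows.

If $u<\ell$ and $(b,u)\in W$, then $r_q\le\ell-u+f(\gamma_b(u),\cdot)$ near $x$, with equality at $x$. Thus
\begin{equation}\label{eq:support}
\Delta r_q(x)\le h(b,u).
\end{equation}
In case (1) this holds for all $u<\ell$ by (R2), so $\ell$ is not a conjugate time, and (R3) applies. In case (2), $\ell>\theta$ contradicts \eqref{eq:support} for $u$ slightly larger than $\theta$. So $\ell\le\theta$, part (1) applies, and $\ell=\theta$ by monotonicity.
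\end{proof}

\subsection{Matching smooth pieces}

For two manifolds define $\Theta(b,t)=(b,\theta(b,t))$ by
\[
\kappa_2(b,\theta)=\kappa_1(b,t),\qquad(b,t)\in W_1,\quad(b,\theta)\in W_2,
\]
wherever there is a solution. By Lemma~\ref{lma:kappa}, $\Theta$ is a diffeomorphism between open subsets of $W_1$ and $W_2$. It is the identity on $B\times\{0\}$ and depends smoothly on the metrics. Exchanging the manifolds replaces $\Theta$ by its inverse.

\begin{lemma}\label{lma:match}
Let $s=(p,\tau)\in S_1$ and let $V\subset F$ be open and connected. Suppose that each $x\in V$ is joined to $p$ by a ray $w(x)\in W_1^\circ$ at which $\Theta$ is defined, and that the graph of $a_s|_V$ lies in $Q(S_2)$. Then
\[
s'=\big(E_2(\Theta(w(x))),\ \tau-(\theta-t)(w(x))\big)
\]
is independent of $x\in V$ and belongs to $S_2$. We have $a_{s'}=a_s$ on $V$, and the rays $\Theta(w(x))$ are shortest paths. No other source of $S_2$ has an arrival time function equal to $a_s$ on an open subset of $V$.
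\end{lemma}

We call $s'$ the \emph{partner} of $s$ along $V$.

\begin{proof}
Write $s'(x)$ for the displayed point, which is continuous in $x$. If $s''\in S_2$ and $a_{s''}=a_s$ near $x$, then Lemma~\ref{lma:jet}(2) gives $s''=s'(x)$. Finitely many closed sets $\{a_{s''}=a_s\}$ cover $V$, so the union of their interiors is dense in $V$. As $S_2$ is closed and discrete, $s'(x)$ is a constant element of $S_2$. The remaining claims hold on a dense set, and hence on $V$ by continuity.
\end{proof}

\subsection{Non-resonant sources}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
For positions $p$ and $q$ the function $\psi=(r_p-r_q)\circ\sigma$ is locally Lipschitz. Let $Z\subset\R$ be the set where $r_p\circ\sigma$ or $r_q\circ\sigma$ is not differentiable, or where $\psi'=0$. The exceptional time differences form the set $\psi(Z)$. It is null, because a locally Lipschitz function maps null sets to null sets and has a null set of critical values.
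\end{proof}

\begin{lemma}\label{lma:separate}
Let $S_1$ and $S_2$ be non-resonant and $s\in S_1$. If $Q(S_1)=Q(S_2)$ near the graph of $a_s$, then $a_s=a_{s'}$ on $F$ for some $s'\in S_2$.
\end{lemma}

\begin{proof}
Restrict all functions to $\sigma$ and fix $u\in\R$. We claim that $a_s$ agrees near $u$ with exactly one $a_{s'}$. This is clear if only one graph of $S_2$ passes through $(u,a_s(u))$.

If several do, they have distinct slopes there. Then the data are not locally a single graph, so a second graph of $S_1$ passes through the point, and $a_s$ is differentiable at $u$. On each side of $u$ the continuous function $a_s$ follows one of the graphs of $S_2$. Its slope selects the same one on both sides, which proves the claim.

By connectedness $s'$ is independent of $u$, and the image of $\sigma$ is dense.
\end{proof}

\section{Local determination}\label{sec:local}

\subsection{Negligible errors}\label{sec:setting}

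In this section and the next we fix the following setting. We have metrics $g_i^j\to g_i$ in $C^\infty(M_i)$ as $j\to\infty$, all inducing the given metric on $F$ and with diameters at most $D$. We have source sets $S_i^j$ and intervals $I^j$ such that the data agree in $F\times(I^j)^+$. The set $P^j=P(S_1^j,I^j)$ is $\eps_j$-dense, where $\eps_j\to0$. Geometric objects without the index $j$ belong to the limit metrics, and all statements are for large $j$.

A source with origin time in $I^j$ is called \emph{observed}. Its graph, and every graph that meets it, lies in $F\times(I^j)^+$ and hence in both data sets.

A sequence of smooth maps is \emph{tame} if it converges locally in $C^\infty$, up to the boundary if there is one. For tame sequences we write $u^j\approx v^j$ if the difference is $O(\eps_j^m)$ for every $m$, locally uniformly in coordinates. By the interpolation inequalities, all derivatives of the difference then satisfy the same bounds.

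\begin{lemma}\label{lma:zeros}
If a tame sequence $u^j$ on an open subset of a Euclidean half-space vanishes on sets that are locally $O(\eps_j)$-dense, then $u^j\approx0$.
\end{lemma}

\begin{proof}
Fix $m$, and take a cube of side $K\eps_j$ in the half-space. If $K$ is large enough, Markov's inequality shows that the supremum of a polynomial of degree less than $m$ on the cube is at most twice its supremum over the zeros of $u^j$ in the cube. The Taylor polynomial of $u^j$ is $O(\eps_j^m)$ at those zeros. So it is $O(\eps_j^m)$ on the cube, and so is $u^j$.
\end{proof}

\begin{lemma}\label{lma:propagate}
Let $U\subset M_1$ be open and connected. Let $\Phi^j,\Psi^j\colon U\to M_2$ be tame, with $(\Phi^j)^*g_2^j\approx g_1^j\approx(\Psi^j)^*g_2^j$. If $\Phi^j\approx\Psi^j$ on a nonempty open subset, then $\Phi^j\approx\Psi^j$ on $U$.
\end{lemma}

\begin{proof}
By the transformation law of the Christoffel symbols, both sequences satisfy
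\[
\partial_a\partial_b\Phi^c\approx(\Gamma_1^j)_{ab}^e\,\partial_e\Phi^c-(\Gamma_2^j)^c_{el}(\Phi)\,\partial_a\Phi^e\,\partial_b\Phi^l .
\]
Along a curve this is an ordinary differential equation for $(\Phi,\der\Phi)$. Gr\"onwall's inequality gives the claim.
\end{proof}

\subsection{Local isometries}

Let $\cO\subset W_1^\circ$ be the open set where the limit map $\Theta$ is defined. If $(b,t)\in\cO$, then $(b,u)\in\cO$ for $0\le u\le t$. The sequence $\Theta^j$ is tame on $\cO$.

\begin{proposition}\label{prop:local}
We have $\theta^j\approx t$ on $\cO$. For each $w_0\in\cO$ there are a neighborhood $U$ of $E_1(w_0)$ and a tame sequence $\Phi^j\colon U\to M_2$, equal to the identity on $U\cap F$, such that
\[
(\Phi^j)^*g_2^j\approx g_1^j\quad\text{on }U,
\qquad
\Phi^j\circ E_1^j\approx E_2^j\circ\Theta^j\quad\text{near }w_0 .
\]
Each observed source at a point $p\in U$ has a partner at $\Phi^j(p)$, and their origin times differ by $O(\eps_j^m)$ for every $m$, uniformly in $p$.
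\end{proposition}

We call such a sequence a \emph{local map}. Its limit is a local isometry that sends interior points to interior points.

\begin{proof}
We omit the index $j$. The map $(E_1,\eta_1)$ from rays to the unit cosphere bundle is a local diffeomorphism, also at $t=0$. Using a $g_1$-orthonormal frame, we thus get tame coordinates $(p,\omega)\in U\times\Omega$ near $w_0$. Here $U$ is a ball or half-ball, $\Omega\subset S^{n-1}$ is a small cap, and $\omega$ represents $\eta_1$. Fix $\omega_0\in\Omega$ and put
\[
\Phi(p)=E_2(\Theta(p,\omega_0)).
\]
For $p\in F$ we have $t=\theta=0$, and so $\Phi(p)=p$.

For $p\in P^j\cap U$ the base points of the rays $\{p\}\times\Omega$ form a connected open subset of $F$. Lemma~\ref{lma:match} gives a partner at $\Phi(p)$ and shows that $E_2(\Theta(p,\omega))=\Phi(p)$ for all $\omega$. By Lemma~\ref{lma:zeros}, $E_2\circ\Theta\approx\Phi\circ E_1$ on $U\times\Omega$.

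Let $c=\theta-t$. The map $\Theta$ preserves $x$ and $\xi$. Subtracting \eqref{eq:first} for the two manifolds therefore gives
\[
\der c\approx\big(\der\Phi^T(\eta_2\circ\Theta)-\omega\big)\,\der p .
\]
There is no $\der\omega$ term on the right, so $c\approx c(p,\omega_0)$. Writing $\beta(p)$ for the differential of $c(p,\omega_0)$, we obtain
\begin{equation}\label{eq:shift}
\der\Phi^T(\eta_2\circ\Theta)\approx\omega+\beta(p).
\end{equation}
A cap is not contained in an affine hyperplane, so the limit of $\der\Phi$ is invertible. Let $A(p)$ be the matrix of the dual metric of $\Phi^*g_2$ in our frame. It is locally uniformly positive definite. Since $\eta_2$ has unit length, \eqref{eq:shift} gives
\[
A(\omega+\beta,\omega+\beta)-1\approx0\qquad\text{for }\omega\in\Omega .
\]
The only quadratic polynomials that vanish on $\Omega$ are the multiples of $\abs\omega^2-1$. As the space of quadratic polynomials has finite dimension, there is a tame function $\mu(p)$ with
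\[
A\approx\mu\id,\qquad A\beta\approx0,\qquad A(\beta,\beta)-1\approx-\mu .
\]
Hence $\beta\approx0$ and $A\approx\id$. In other words, $\Phi^*g_2\approx g_1$ and $\der c\approx0$.

This shows that $\der(\theta-t)\approx0$ on all of $\cO$. Integrating in $t$ from $t=0$ gives $\theta\approx t$. The claim on origin times now follows from Lemma~\ref{lma:match}.
\end{proof}

In the limit we have $\Theta=\id$ and $\kappa_1=\kappa_2$ on $\cO$. It follows that
\begin{equation}\label{eq:O}
\cO=W_1^\circ\cap W_2 .
\end{equation}
Indeed, for $(b,t)\in W_1^\circ\cap W_2$ the set of $u\in[0,t]$ with $(b,u)\in\cO$ is open and contains $0$. It is closed because $\kappa_1(b,u)=\kappa_2(b,u)$ on it.

\section{Global determination}\label{sec:global}

\subsection{Gluing}

We say that the local maps are \emph{consistent} if any two of them satisfy $\Phi^j\approx\Psi^j$ on the intersection of their domains.

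\begin{proposition}\label{prop:glue}
Suppose that $N_1\subset\cO$ and that the local maps are consistent. Then there is a tame sequence of diffeomorphisms $\Phi^j\colon M_1\to M_2$ with $\Phi^j|_F=\id$ and $(\Phi^j)^*g_2^j\approx g_1^j$. Under $\Phi^j\times\id$, every observed source of either manifold is within $O(\eps_j^m)$ of a source of the other, uniformly and for every $m$.
\end{proposition}

\begin{proof}
Since $E_1(N_1)=M_1$, the domains of finitely many local maps cover $M_1$. Embed an extension of $M_2$ in a Euclidean space, average these maps with a partition of unity, and project back. The resulting sequence $\Phi^j$ is the identity on $F$ and agrees with every local map in the sense of $\approx$.

Its limit $\Phi$ is a local isometry $M_1\to M_2$ with $\Phi^{-1}(F)=F$ and $\Phi|_F=\id$. So $\Phi$ is a covering of degree one, that is, an isometry. The maps $\Phi^j$ converge to it smoothly and fix $F$, so they are diffeomorphisms $M_1\to M_2$.

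Proposition~\ref{prop:local} gives the claim for the sources of $S_1^j$. An observed source of $S_2^j$ is the endpoint of a ray in $N_2^j$. These rays approach the compact set $N_2=N_1$. Near that set $\Theta^j$ is invertible, $\theta^j\approx t$, and $\Phi^j\circ E_1^j\approx E_2^j\circ\Theta^j$. Lemma~\ref{lma:match}, with the manifolds exchanged, gives the required source of $S_1^j$.
\end{proof}

It remains to verify the two hypotheses of this proposition in each case.

\subsection{Non-resonant sources}

\begin{lemma}\label{lma:nonres}
If all $S_i^j$ are non-resonant, then $N_1\subset\cO$ and the local maps are consistent.
\end{lemma}

\begin{proof}
By Lemma~\ref{lma:separate}, every observed $s\in S_1^j$ has a source $s'\in S_2^j$ with $a_{s'}=a_s$ on $F$. By the last claim of Lemma~\ref{lma:match}, every partner of $s$ equals $s'$. So two local maps agree at the points of $P^j$ in their common domain, and Lemma~\ref{lma:zeros} gives consistency.

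Let $(x,0,t)\in N_1$ with $t>0$, and call its endpoint $p$. Approximate $p$ by observed sources, and let $q\in M_2$ be a limit point of the positions of the corresponding sources $s'$. Then $r_q$ in $M_2$ and $r_p$ in $M_1$ differ by a constant. Hence $r_q$ has a minimum at $x$ and is smooth near $x$. In particular $q\ne x$, since $r_x$ is not differentiable at $x$. Thus $q$ is the endpoint of a ray $(x,0,\ell)\in N_2\subset W_2^\circ$ with $\ell>0$. Comparing Laplacians gives $\kappa_2(x,0,\ell)=\kappa_1(x,0,t)$, so $(x,0,t)\in\cO$.
\end{proof}

\subsection{Convex boundary}\label{sec:convex}

Assume now that all $g_i^j$, and hence also the limits, are convex.

On a convex manifold a geodesic that meets the interior is nowhere tangent to $F$. Indeed, the distance $\rho$ to $F$ satisfies $\nabla^2\rho\le C\rho$ near $F$. So $\rho''\le C\rho$ along a geodesic, and $\rho=\rho'=0$ at one point forces $\rho\equiv0$. Since shortest paths are $C^1$, every shortest path from $F$ to an interior point is a ray with $\gamma_b((0,t])\subset\inte M$.

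\begin{lemma}\label{lma:convex}
We have $\cO=W_1^\circ\subset W_2^\circ$. In particular $N_1\subset\cO$.
\end{lemma}

\begin{proof}
Let $(b,t)\in W_1^\circ$, and choose $t'>t$ with $(b,t')\in W_1^\circ$. Take observed sources whose positions tend to $E_1(b,t')$. As in Lemma~\ref{lma:match}, there are points $x^j$, tending to the base point of $b$, near which the arrival time functions of these sources coincide with those of sources in $S_2^j$. Lemma~\ref{lma:jet}(1) then gives rays $(b^j,\ell^j)\in(W_2^j)^\circ$ with
\[
b^j\to b,\qquad\kappa_2^j(b^j,\ell^j)\to\kappa_1(b,t')>0 .
\]
Along a subsequence $\ell^j\to\ell>0$. The ray $(b,\ell)$ is a shortest path in $M_2$, and by convexity it does not meet $F$ between its ends. So $(b,u)\in W_2^\circ$ for $u<\ell$.

As $u$ increases to $\ell$, the value $\kappa_2(b,u)$ tends to $\pi$ if $\ell$ is a conjugate time. Otherwise it tends to $\kappa_1(b,t')$, by continuity of the Jacobi field formula for $h$. In both cases it passes through the smaller value $\kappa_1(b,t)$. Hence $(b,t)\in\cO$, and $(b,t)=\Theta(b,t)\in W_2^\circ$.
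\end{proof}

Consider the limit manifold $M_1$ and a pair $(p,x)\in\inte M_1\times F$. We call it \emph{regular} if there is exactly one shortest path between the points, and a \emph{cleave pair} if there are exactly two. In both cases we require these paths to be in $W_1$.

By Lemma~\ref{lma:convex}, a regular pair defines the germ $\Phi_{p,x}$ of a local map at $p$. It is represented by
\[
p'\mapsto E_2^j(\Theta^j(w^j(p',x))),
\]
where $w^j(p',x)$ is the shortest ray from $x$ to $p'$. By Proposition~\ref{prop:local}, this germ is locally constant in $x$ up to $\approx$. The next lemma shows that it does not jump at a corner.

\begin{lemma}\label{lma:corner}
If $(p_0,x_0)$ is a cleave pair, then the germs $\Phi_{p_0,x}$ agree up to $\approx$ for all $x$ near $x_0$ for which $(p_0,x)$ is regular.
\end{lemma}

\begin{proof}
Let $w_\pm$ be the two rays and $f_\pm$ their branches, with $\der f_\pm=(\eta_\pm,\xi_\pm)$. At $(p_0,x_0)$ we have $\eta_+\ne\eta_-$ and $\xi_+\ne\xi_-$. Choose coordinates $(x^1,x')$ centered at $x_0$ in which $\xi_+-\xi_-$ is a multiple of $\der x^1$ at that point.

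Take a small cube $V$ around $x_0$, and then a small neighborhood $U$ of $p_0$. Both may be shrunk later. In $U\times V$ the set $K^j=\{f_+^j=f_-^j\}$ is a tame graph $x^1=k^j(p,x')$. For each $p$ it cuts $V$ into two connected sets
\[
A_\pm^j(p)=\{x\in V;\ f_\pm^j(p,x)<f_\mp^j(p,x)\}.
\]
So there are only two germs to compare. Fix $x_\pm\in A_\pm(p_0)$ and represent the germs by $\Phi_\pm^j(p)=E_2^j(\Theta^j(w^j(p,x_\pm)))$, with limits $\Phi_\pm$. Put $c_\pm^j(p)=(\theta^j-t)(w^j(p,x_\pm))$, so that $c_\pm^j\approx0$.

By continuity, the rays $w_\pm$ end in $M_2$ at the interior points $\Phi_\pm(p_0)$. Along their proper initial segments we have $\kappa_2=\kappa_1\le\kappa_1(w_\pm)<\pi$. Hence $w_\pm\in W_2$, and $\Theta^j$ is defined, tame, and invertible near $w_\pm$. Let $\tilde f_\pm^j$ be the branches of these rays in $M_2$, and let $q_0=\Phi_+(p_0)$.

\emph{Step 1: the only possible shortest paths from $x_0$ to $q_0$ are $w_+$ and $w_-$.}
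By Lemma~\ref{lma:convex}, $d_2(\Phi_+(p),x)=f_+(p,x)$ for $x\in A_+(p)$. By continuity the same holds on $K$. Take any shortest path from $x_0$ to $q_0$, and vary it smoothly with its endpoints. The length of the varied path is a smooth function $L(p,x)\ge d_2(\Phi_+(p),x)$, with equality at $(p_0,x_0)$. So $L-f_+$ has a minimum on $K$ at that point, and there
\[
\der L=\der f_++\lambda(\der f_--\der f_+)
\]
for some $\lambda\in\R$. Since $\Phi_+$ is a local isometry, $\der_pL$ is a unit covector. The line through $\eta_+$ and $\eta_-$ meets the unit sphere only at these two points, so $\lambda\in\{0,1\}$. Thus $\der_xL$ is $\xi_+$ or $\xi_-$. The path has the same length as $w_\pm$, so it is one of them.

\emph{Step 2: the corners of partners coincide.}
The ray $w_+$ is a shortest path to $q_0$. By Step 1 and (R3), near $(q_0,x_0)$ we have either
\[
d_2^j=\tilde f_+^j\qquad\text{or}\qquad d_2^j=\min(\tilde f_+^j,\tilde f_-^j).
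\]
The second case occurs exactly when $\Phi_-(p_0)=q_0$.

Take an observed source at $p\in U$. Its partner along $A_+^j(p)$ is at $q=\Phi_+^j(p)$. Let $\tilde A=V$ in the first case, and let $\tilde A\subset V$ be the set where $\tilde f_+^j(q,\cdot)<\tilde f_-^j(q,\cdot)$ in the second. In the second case $\tilde A$ is one side of a graph over $x'$, because $\der_x\tilde f_\pm=\xi_\pm$ at $(q_0,x_0)$. So $\tilde A$ is connected in both cases.

The rays given by Lemma~\ref{lma:match} are shortest paths, so $A_+^j(p)$ lies in the closure of $\tilde A$. Now apply that lemma to the partner along $\tilde A$, with the manifolds exchanged. Evaluating its formula at $x_+$ shows that it returns the original source. Hence $\tilde A$ lies in the closure of $A_+^j(p)$.

The two sets therefore have the same closure. This excludes the first case. It also shows that for $(p,x)\in K^j$ with $p\in P^j$,
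\begin{equation}\label{eq:corner}
\tilde f_-^j(\Phi_+^j(p),x)=\tilde f_+^j(\Phi_+^j(p),x)=f_-^j(p,x)+c_+^j(p).
\end{equation}

\emph{Step 3: the corner determines the other branch.}
Let $u^j(p,x)=\tilde f_-^j(\Phi_+^j(p),x)$. By \eqref{eq:corner} and Lemma~\ref{lma:zeros} in the coordinates $(p,x')$, we have $u^j\approx f_-^j$ as functions on $K^j$. So along $K^j$,
\[
\der u^j\approx\der f_-^j+\lambda^j(\der f_+^j-\der f_-^j)
\]
for a tame sequence $\lambda^j$. Its limit vanishes at $(p_0,x_0)$, because $\der_xu=\xi_-$ there. Since $(\Phi_+^j)^*g_2^j\approx g_1^j$, we have $\abs{\der_pu^j}\approx1$. This means that
\[
\lambda^j(\lambda^j-1)\abs{\eta_+^j-\eta_-^j}^2\approx0 .
\]
Thus $\lambda^j\approx0$ near $(p_0,x_0)$, and on $K^j$ we get
\begin{equation}\label{eq:otherbranch}
(\der_x\tilde f_-^j,\tilde f_-^j)(\Phi_+^j(p),x)\approx(\der_xf_-^j,f_-^j)(p,x).
\end{equation}

For $p\in P^j$, Lemma~\ref{lma:match} gives $\tilde f_-^j(\Phi_-^j(p),\cdot)=f_-^j(p,\cdot)+c_-^j(p)$ on $A_-^j(p)$. By Lemma~\ref{lma:zeros}, \eqref{eq:otherbranch} therefore also holds with $\Phi_-^j$ in place of $\Phi_+^j$. Finally, a point $q$ near $q_0$ is recovered from its branch by
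\[
q=E_2^j\big(x,\der_x\tilde f_-^j(q,x),\tilde f_-^j(q,x)\big).
\]
Hence $\Phi_+^j\approx\Phi_-^j$ near $p_0$.
\end{proof}

\begin{lemma}\label{lma:sard}
Let $x(u)$, $u\in\R$, be a smooth curve in $F$. For almost every $p\in\inte M_1$, each pair $(p,x(u))$ is regular or a cleave pair.
\end{lemma}

\begin{proof}
Three distinct unit covectors are not collinear. So the pairs $(p,u)$ at which three different branches are equal lie in countably many submanifolds of codimension two in $M_1\times\R$. Their projection to $M_1$ is null.

It remains to treat shortest paths with conjugate endpoints. Let $G(u,\xi,t)=E_1(x(u),\xi,t)$, and let $G_u$ be this map with $u$ fixed. If $\der G_u$ has corank at least two, then $G$ has a critical point, and Sard's theorem applies. At points of corank one $\partial_t\det\der G_u\ne0$. So these points lie in countably many hypersurfaces $\Sigma$ of conjugate rays, transversal to $\partial_t$. Where the kernel of $\der G_u$ is tangent to $\Sigma$, the map $G|_\Sigma$ has a critical point, and Sard's theorem applies again.

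Suppose that the kernel is transversal to $\Sigma$ at a ray $w$. We show that $w$ is not a shortest path. Keep $u$ fixed, and let $X$ be the projection of $\partial_t$ to $T\Sigma$ along the kernel. By \eqref{eq:first}, $\der t$ vanishes on the kernel. Hence $\der t(X)=1$, and $\der G_u(X)$ is the terminal unit velocity of the ray. Take a short integral curve of $X$ from some $w'$ to $w$. The ray $w'$, followed by the image of this curve, has the same ends, length, and terminal velocity as $w$. If $w$ were a shortest path, this path would be a geodesic and would coincide with $w$. Then $w'$ would give a conjugate point strictly between the ends of a shortest path, which is impossible.
\end{proof}

\begin{lemma}\label{lma:consistent}
If $F$ is connected, then the local maps are consistent.
\end{lemma}

\begin{proof}
Take two local maps and an interior point $y$ of their common domain. There are $x,x'\in F$ such that for all $p$ near $y$ their germs at $p$ are $\Phi_{p,x}$ and $\Phi_{p,x'}$. Join $x$ to $x'$ by a smooth curve in $F$, and choose $p$ near $y$ as in Lemma~\ref{lma:sard}.

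By Lemma~\ref{lma:corner}, each point of the curve has a neighborhood in $F$ in which all regular points give the same germ at $p$. Regular points are dense in these neighborhoods. Hence $\Phi_{p,x}\approx\Phi_{p,x'}$. Lemma~\ref{lma:propagate} extends this to the component of $y$ in the common domain.
\end{proof}

\subsection{Approximate determination}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the theorem failed for some $k$, there would be examples with $\eps_j\le1/j$ that violate the conclusion with $C=j$. After passing to a subsequence, the underlying manifolds are fixed, the metrics converge smoothly, and the same alternative holds for all $j$. This is the setting of Section~\ref{sec:setting}.

The hypotheses of Proposition~\ref{prop:glue} hold by Lemmas~\ref{lma:convex} and~\ref{lma:consistent} in case (a), and by Lemma~\ref{lma:nonres} in case (b). The proposition gives the conclusion with a constant independent of $j$, a contradiction.
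\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Apply Theorem~\ref{thm:main} with the model as the first manifold. The map $\Phi$ fixes $F$ and changes distances by at most $C\hat\eps^k$, so $\ghd(M',\iota;M,\iota)\le C\hat\eps^k$. The inclusion $P'\subset M'$ gives $\ghd(P',\alpha;M',\iota)\le2\hat\eps$, and the triangle inequality gives the first claim.

Each source of the model with origin time in $I$ is within $C\hat\eps^k$ of a true source. If $\eps_0$ is small, the origin time of that source is in $I^+$. This gives the density claim. The last claim holds because $(M,S)$ is itself a model.
\end{proof}

\subsection{Dense sources}

When $\pi(S_1)$ is dense, we use the setting of Section~\ref{sec:setting} with constant sequences, $I^j=\R$, and $\eps_j=1/j$. All constructions are then independent of $j$, and $\approx$ means equality. The local maps are isometries, and partners have equal origin times.

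\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Case (a) follows from Lemmas~\ref{lma:convex} and~\ref{lma:consistent} and Proposition~\ref{prop:glue}.

In case (b), all partners of a source have the same origin time, so they coincide. The local maps are therefore consistent. By Proposition~\ref{prop:glue} and \eqref{eq:O}, it suffices to show that $N_1=N_2$.

Let $c_i(x)$ be the largest $t$ with $(x,0,t)\in N_i$, and let $m=\min(c_1,c_2)$. The set $\cO'=W_1^\circ\cap W_2^\circ\subset\cO$ is an open neighborhood of the compact set $N_1\cap N_2$. So there is $\delta>0$ such that $(x,0,t)\in\cO'$ whenever $t\le m(x)+\delta$. Near a ray in $\cO'$ we have $\Theta=\id$, and Lemma~\ref{lma:match} applies in both directions.

Suppose that $c_1\ne c_2$, and let $r$ be the infimum of $m$ over the set where they differ. We can choose $x$, $t<r+\delta$, and $\{i,i'\}=\{1,2\}$ with $c_i(x)<t<c_{i'}(x)$. Then $w=(x,0,t)\in\cO'$. The point $y=E_i(w)$ is at a distance $t'<t$ from $F$, so it is also the endpoint of a ray $w'=(x',0,t')\in N_i$. If $c_1(x')=c_2(x')$, then $t'\le m(x')$. Otherwise $t'<r+\delta\le m(x')+\delta$. In both cases $w'\in\cO'$.

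There are sources of $S_i$ arbitrarily close to $y$; for $i=2$ this follows from the local map at $w$. Such a source has one partner near $E_{i'}(w)$ and one near $E_{i'}(w')$. The first of these points is at distance $t$ from $F$ and the second at distance at most $t'$. So $S_{i'}$ contains two different simultaneous sources, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
Sections~\ref{sec:local} and~\ref{sec:convex} use the data only near the base points of the rays involved. They remain valid for rays based in $\Gamma$, with the curve in Lemma~\ref{lma:consistent} chosen in $\Gamma$. The assumptions are now symmetric, so $W_1^\circ=W_2^\circ$ over $\Gamma$, and the local maps are consistent in both directions.

Every interior point $p$ of either manifold forms a regular pair with almost every $x\in\Gamma$. Indeed, Sard's theorem for the exit map of the geodesics from $p$ excludes conjugate points. Rademacher's theorem and the first variation argument of Lemma~\ref{lma:jet} give uniqueness of the shortest path.

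Thus $E_1(w)\mapsto E_2(w)$, for $w\in W_1^\circ$ over $\Gamma$ with $t>0$, is a well-defined isometry between the interiors. It takes each source to its partner, and so does its inverse. It extends to the metric completions $M_1$ and $M_2$. Letting $t\to0$ shows that the extension fixes $\Gamma$.
\end{proof}

\section{Density estimates on simple manifolds}\label{sec:simple}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
At a minimum point $y$ of $r_p$ the Hessian of $r_p$ is $\nabla^2d(p,\cdot)-\II$ on $T_yF$. With $r=\min r_p$, the bounds \eqref{eq:Lambda} give
\begin{equation}\label{eq:lambda}
(\Lambda r)^{-1}-2\Lambda\le\lambda(p)\le\Lambda/r .
\end{equation}
In particular $e(p,x)\ge r_p(x)$.

Choose $z\in M$ with $d(z,P)=\eps$ and a nearest point $p\in P$. Extend the geodesic from $p$ through $z$ to a point $x\in F$. Then $e(p,x)\ge r_p(x)\ge\eps$.

Let $q$ be admissible in the definition of $\delta(p,x)$, and suppose that $\ell=d(p,q)\le\eps/2$. The function $\psi=d(z,\cdot)-d(x,\cdot)$ has zero gradient at $p$. On the geodesic from $p$ to $q$ both distances are at least $\eps/2$, so $\abs{\nabla^2\psi}\le4\Lambda/\eps$ there. Since $d(z,q)\ge d(z,p)$, we get
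\[
\tfrac12\ell\le r_p(x)-r_q(x)\le\psi(q)-\psi(p)\le2\Lambda\ell^2/\eps .
\]
Hence $\ell\ge\eps/(4\Lambda)$. It follows that $\delta(p,x)\ge\eps/(4\Lambda)$, and so $\eps\le4\Lambda\hat\eps$. The inclusion $P\subset M$ gives $\ghd(P,\alpha;M,\iota)\le2\eps\le8\Lambda\hat\eps$.

For the converse take any $p\in P$ and $x\in F$. If $r_p(x)\ge3\eps$, choose $q\in P$ within $\eps$ of the point at distance $3\eps$ from $p$ on the geodesic to $x$. Then $r_p(x)-r_q(x)\ge2\eps$ and $d(p,q)\le4\eps$, so $\delta(p,x)\le4\eps$. If $r_p(x)<3\eps$, then $r\le(4\Lambda^2)^{-1}$, and \eqref{eq:lambda} gives $\lambda(p)\ge(2\Lambda r)^{-1}$. Therefore
\[
e(p,x)\le2\Lambda^2r+r_p(x)-r\le2\Lambda^2r_p(x)\le6\Lambda^2\eps .\qedhere
\]
\end{proof}

\section{A counterexample}\label{sec:counter}

The two surfaces will be coverings of one surface, built so that all long shortest paths pass through prescribed points. Extra sources at those points then hide every arrival that comes from far away.

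\begin{proof}[Proof of Theorem~\ref{thm:counter}]
\emph{Gates.}
A gate is the rectangle $G=[0,L]\times[-1,1]$ with the flat metric
\[
(1-k(u)y)^2\der u^2+\der y^2 .
\]
Here $k$ is smooth, $\abs k\le\frac12$, $k=0$ near $0$ and $L$, and $k=\pm\frac12$ on intervals $J_\pm$ of length $6\pi$. A simply connected flat surface with boundary is a $\mathrm{CAT}(0)$ space \cite{ABB}. So shortest paths in $G$ are unique, and locally shortest paths are shortest.

Over $J_\pm$ the gate is an annular sector of angle $3\pi$, with inner wall $y=\pm1$. Consider a shortest path joining the two ends of $G$. It avoids the convex outer wall of each sector, and a straight segment subtends an angle less than $\pi$. So it touches the inner wall in both the first and the last third of the sector. By uniqueness it follows the wall in between, and it passes through the midpoint $e_\pm$ of that wall.

Fix an interior point of $G$ on the shortest path from $e_-$ to $e_+$, and call it the \emph{pinch point}. Every shortest path that crosses the gate passes through it.

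\emph{The surfaces.}
Attach two bands to a fixed disc to form a smooth Riemannian torus with one hole, $X$. Let one band consist of $m$ gates in a row and the other of $3m$ gates. The fundamental group of $X$ is free on the corresponding loops $a$ and $b$, and the boundary represents their commutator. Let $M_1$ and $M_2$ be the three-sheeted Riemannian coverings with monodromy
\[
M_1\colon\ a\mapsto(1\,2),\ b\mapsto(1\,2\,3),
\qquad
M_2\colon\ a\mapsto(1\,2\,3),\ b\mapsto(1\,2).
\]
In both cases the commutator is a $3$-cycle. So both boundaries are connected triple covers of $\partial X$, and we identify them by an isometry that commutes with the projections.

Crossing a gate takes length at least $L/2$. A non-contractible loop in $M_2$ crosses a long band or at least three short ones, so its length is at least $3mL/2$. In $M_1$ the loop $a$ has a closed lift of length at most $mL+C$, with $C$ independent of $m$. For large $m$ the surfaces are therefore not isometric.

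A path in $M_i$ that crosses no gate stays in two adjacent gates, or in a copy of the disc and its four adjacent gates. Hence there is $R$, independent of $m$, such that every shortest path of length $R$ contains a pinch point. We take $m$ so large that all non-contractible loops in $X$ are longer than $2R$. The projection then maps each closed $R$-ball of $M_i$ bijectively onto a closed $R$-ball of $X$ and preserves distances to the center.

\emph{The sources.}
Let $(p_l)_{l\ge1}$ be dense in $\inte X$. Let $S_X$ be the smallest subset of $\inte X\times\R$ that contains all $(p_l,l)$ and satisfies the following rule. If $(p,\tau)\in S_X$ and $e$ is a pinch point of $X$, then
\[
(e,\tau+d_i(\tilde p,\tilde e))\in S_X
\]
for $i=1,2$ and all lifts $\tilde p,\tilde e\in M_i$ of $p$ and $e$.

There are finitely many pinch points, and the nonzero distances between their lifts are bounded below. So $S_X$ has finitely many points before any given time. Its preimages $S_i\subset M_i\times\R$ are source sets with dense positions.

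Let $(\tilde p,\tau)\in S_i$ and $\tilde x\in F$, with $d_i(\tilde p,\tilde x)>R$. A shortest path from $\tilde p$ to $\tilde x$ contains a pinch point $\tilde e$ within distance $R$ of $\tilde x$. The source $(\tilde e,\tau+d_i(\tilde p,\tilde e))$ belongs to $S_i$ and produces the same arrival time at $\tilde x$. So all arrival times at $\tilde x$ are produced by sources within distance $R$. If $x\in\partial X$ is the projection of $\tilde x$, the set of these times is
\[
\{\tau+d_X(p,x);\ (p,\tau)\in S_X,\ d_X(p,x)\le R\}.
\]
This set does not depend on $i$. Hence $Q(S_1)=Q(S_2)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} R. Alexander and S. Alexander. Geodesics in Riemannian manifolds-with-boundary. \emph{Indiana Univ. Math. J.} 30 (1981), 481--488.

\bibitem{ABB} S. B. Alexander, I. D. Berg, and R. L. Bishop. Geometric curvature bounds in Riemannian manifolds with boundary. \emph{Trans. Amer. Math. Soc.} 339 (1993), 703--716.

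\bibitem{dHHILU} M. V. de Hoop, S. F. Holman, E. Iversen, M. Lassas, and B. Ursin. Recovering the isometry type of a Riemannian manifold from local boundary diffraction travel times. arXiv:1211.6127.

\bibitem{dHILS} M. V. de Hoop, J. Ilmavirta, M. Lassas, and T. Saksala. Stable reconstruction of simple Riemannian manifolds from unknown interior sources. \emph{Inverse Problems} 39 (2023); arXiv:2102.11799.

\bibitem{dHS} M. V. de Hoop and T. Saksala. Inverse problem of travel time difference functions on compact Riemannian manifold with boundary. arXiv:1807.02576.

\bibitem{He} J. J. Hebda. Parallel translation of curvature along geodesics. \emph{Trans. Amer. Math. Soc.} 299 (1987), 559--572.

\bibitem{IKLSS} J. Ilmavirta, A. Kykk\"anen, M. Lassas, T. Saksala, and A. Shedlock. Lipschitz stability of travel time data. arXiv:2410.16224.

\bibitem{ILS} J. Ilmavirta, B. Liu, and T. Saksala. Three travel time inverse problems on simple Riemannian manifolds. arXiv:2208.08422.

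\bibitem{ISTU} J. Ilmavirta, T. Saksala, A. Tarikere, and G. Uhlmann. Determination of wave speed from point sources. arXiv:2609.06225.

\bibitem{Iv1} S. Ivanov. Distance difference representations of Riemannian manifolds. arXiv:1806.05257.

\bibitem{Iv2} S. Ivanov. Distance difference functions on non-convex boundaries of Riemannian manifolds. arXiv:2008.13153.

\bibitem{KKL} A. Katchalov, Y. Kurylev, and M. Lassas. \emph{Inverse Boundary Spectral Problems}. Chapman \& Hall/CRC, 2001.

\bibitem{KaKuLa} A. Katsuda, Y. Kurylev, and M. Lassas. Stability of boundary distance representation and reconstruction of Riemannian manifolds. \emph{Inverse Probl. Imaging} 1 (2007), 135--157.

\bibitem{LS} M. Lassas and T. Saksala. Determination of a Riemannian manifold from the distance difference functions. arXiv:1510.06157.

\bibitem{NWW} F. J. Narcowich, J. D. Ward, and H. Wendland. Sobolev bounds on functions with scattered zeros, with applications to radial basis function surface fitting. \emph{Math. Comp.} 74 (2005), 743--763.

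\bibitem{PS} E. Pavlechko and T. Saksala. Uniqueness of the partial travel time representation of a compact Riemannian manifold with strictly convex boundary. arXiv:2201.01887.

\bibitem{Yi} Y. Yi. Rigidity of simple Riemannian manifolds from semidefinite boundary Hessians of distance difference functions. arXiv:2612.02842.

\end{thebibliography}

\end{document}
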